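\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sol}{\mathcal{S}}
\begin{document}
\title{General Non-Radiating Solution and Birkhoff Theorem for Black $p$-Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the general non-radiating solution, near infinity, of the two-dimensional theory that governs a $p$-brane with transverse sphere $S^q$ in $N=p+q+2$ dimensions. The hypothesis is that the Bondi masses are finite and constant near spatial infinity. No time symmetry, fall-off rate or asymptotic expansion is imposed. The solution is a convergent series, fixed by the mass and by a scalar charge which is a polynomial in time of degree less than $(q-1)/2$. Constant polynomials give the general static solution of Ref.~\cite{cav}. Thus absence of radiation near spatial infinity implies staticity if and only if $q\le3$. In every dimension, a brane that does not radiate for an infinite time, and whose quasi-local mass is bounded below, is static. The results also cover anisotropic, dilatonic and charged branes.
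\end{abstract}

\section{Introduction}

A $p$-brane that is translation invariant along its own directions and spherically symmetric in the transverse ones is described by a field theory in two dimensions. Cavagli\`a \cite{cav} wrote down this theory for uncharged branes and integrated its static sector. He obtained a two-parameter family containing the boost symmetric branes of Gregory \cite{ruth}, and asked whether a Birkhoff theorem makes this family the general solution.

The static sector is now well understood. After Kaluza--Klein reduction the uncharged family is Fisher's solution \cite{fisher} or its higher-dimensional version \cite{xz}. The general static solution with a dilaton and a form field is known \cite{zz,glc}, and there are uniqueness theorems for static black branes \cite{gis}. All of these results assume time independence.

Some assumption is needed, because the size of the brane is a scalar field and supports spherical waves. This was pointed out by Bronnikov and Melnikov \cite{bm}, whose multidimensional Birkhoff theorem excludes the waves by requiring all scale factors to be functions of one variable. The question that remains is whether radiation is the only obstruction: is a brane static if no energy enters or leaves through null infinity?

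Related questions have a long history in four dimensions, where time-dependent formal expansions without news already appear in Ref.~\cite{bondi}. Time-periodic solutions are known to be stationary in several settings \cite{daf,bst,as}. Alexakis and Schlue \cite{as} also proved, without symmetry, that non-radiating vacuum spacetimes are stationary near infinity. For this they assume an expansion to all orders at null infinity, with coefficients that stay bounded towards spatial infinity.

On a fixed flat background, finite energy suffices. The radial non-radiative free waves in $q+1$ space dimensions form a space of dimension $\lfloor q/2\rfloor$ and are polynomials in time \cite{klls,dkmm,lsw}. Collot, Duyckaerts, Kenig and Merle \cite{cdkm} extended this classification to a class of energy-critical semilinear equations. For $q=2,3$ only stationary solutions occur \cite{dkm,dkmm}. These works suggested the form of our answer.

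Here we solve the problem for the self-gravitating brane, for all $p$ and all $q\ge2$. Every non-radiating solution is, near infinity, a convergent series in the Bondi time and the inverse radius. For the model of Ref.~\cite{cav} the series has $1+\lfloor q/2\rfloor$ parameters, two of which belong to the static solution. The question above therefore has a positive answer near spatial infinity exactly when $p\ge N-5$. We also prove a global Birkhoff theorem that holds in every dimension. To our knowledge no such classification was available for the Einstein equations. The proofs are self-contained and do not use the exterior energy estimates of the flat theory.

Section 2 puts the field equations in first-order form and defines non-radiating solutions. Section 3 constructs the series, shows that there are no other solutions, and derives the Birkhoff theorem.

\section{Two-Dimensional Effective Theory}

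Let $q\ge2$ and $n=q-1$. We consider the line element
\begin{equation}
ds^2=e^{-2\Sigma/q}\left(g_{ab}dx^adx^b+r^2d\Omega^{(q)}\right)+\sum_{i=1}^pe^{2s_i}dz_i^2\,,\qquad \Sigma=\sum_{i=1}^ps_i\,,
\end{equation}
where $g_{ab}$, $r>0$ and $s_i$ depend on the two coordinates $x^a$. Up to a constant factor and surface terms, the Einstein--Hilbert action becomes
\begin{equation}
S=\int d^2x\sqrt{-g}\left\{r^qR^{(2)}+qn\,r^{q-2}\left[1+(\nabla r)^2\right]-q\,r^q|\nabla\chi|^2-q\,r^{-q}V(\chi)\right\}
\label{action}
\end{equation}
with $V=0$. Here $\chi$ is a vector of linear combinations of the $s_i$, normalized by $q|\nabla\chi|^2=\sum_i(\nabla s_i)^2+(\nabla\Sigma)^2/q$. The model of Ref.~\cite{cav} is the isotropic case $s_i=s$. Its fields $\phi,\psi$ are related to ours by
\[
r^q=\phi\,,\qquad s=\frac{\ln\phi}{p+q}-\frac{q\psi}{2p}\,,\qquad \chi=\frac{\sqrt{p(p+q)}}{q}\,s\,,
\]
and its two-dimensional metric is conformal to $g$.

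A dilaton adds one component to $\chi$. A $q$-form flux through the sphere gives a potential $V$ equal to a positive constant times the exponential of a linear function of $\chi$. To cover all these cases we let $\chi$ take values in $\R^\ell$ and let $V\ge0$ be any real-analytic function. Its gradient is denoted by $V'$.

In null coordinates, $g=-\Omega^2dx^-dx^+$, the field equations are
\begin{gather}
\pa_\pm(\Omega^{-2}\pa_\pm r)=-\Omega^{-2}r|\pa_\pm\chi|^2\,,\qquad
r\Box r=n\left[1-(\nabla r)^2\right]-Vr^{-2n}\,,\nonumber\\
\nabla^a(r^q\nabla_a\chi)=\tfrac12V'r^{-q}\,.
\label{eom}
\end{gather}
By diffeomorphism invariance, the equation obtained by varying $r$ follows from these wherever $dr\neq0$. Suppose that $\pa_-r<0<\pa_+r$, and define
\begin{gather*}
L_\pm=(\pa_\pm r)^{-1}\pa_\pm\,,\qquad W_\pm=r^{q/2}L_\pm\chi\,,\\
F=(\nabla r)^2=1-\frac{m}{r^n}>0\,,\qquad \omega=\frac{n\,m\,r^{-n}-Vr^{-2n}}{F}\,.
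\end{gather*}
The function $m$ is proportional to the Misner--Sharp mass per unit brane volume. Since $L_\pm r=1$, the radius is a parameter along both families of light rays. Using $\Box f=F\,\pa_+\pa_-f/(\pa_+r\,\pa_-r)$, one finds that (\ref{eom}) is equivalent to
\begin{align}
[L_+,L_-]&=\frac{\omega}{r}(L_+-L_-)\,,\label{comm}\\
L_\pm m&=F|W_\pm|^2+Vr^{-q}\,,\label{mass}\\
L_\mp W_\pm&=-\frac{q}{2r}W_\mp-\frac{\omega}{r}W_\pm+\frac{V'}{2F}\,r^{-3q/2}\,.\label{wave}
\end{align}
Equation (\ref{comm}) can also be written $L_\pm\ln|\pa_\mp r|=\omega/r$. For $q=2$ and $V=0$ this is essentially the formulation of Christodoulou \cite{chr}. We write $W=(W_+,W_-)$ and $|W|=\max(|W_+|,|W_-|)$.

A \emph{far region} is a rectangle $D=(a^-,x_0^-]\times[x_0^+,a^+)$ on which the solution is smooth, $\pa_-r<0<\pa_+r$, and $r\to\infty$ along every integral curve of $L_+$ and of $L_-$. It is thus a neighbourhood of spatial infinity that reaches future and past null infinity. We call $(x_0^-,x_0^+)$ its \emph{corner} and denote the radius there by $r_0$.

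By (\ref{mass}), $m$ is non-decreasing along $L_\pm$. Its limits $M_+(x^-)$ and $M_-(x^+)$ along these rays are the Bondi masses. We call $D$ \emph{non-radiating} if both are finite and constant. They are then both equal to $M=\sup_Dm$.

Let $D$ be non-radiating. Monotonicity of $r$ shows that the sets $D\cap\{r\le R\}$ are compact. Monotonicity of $m$ shows that $m$ is bounded and that $m\to M$ uniformly as $r\to\infty$. Hence $\inf_DF>0$, and (\ref{mass}) gives
\begin{equation}
\int_r^\infty|W_\pm|^2\,dr'\le\frac{M-m}{\inf_DF}\qquad\mbox{along }L_\pm\,.
\label{flux}
\end{equation}
By the Cauchy--Schwarz inequality, $\chi$ varies by $O(r^{-n/2})$ along either ray from radius $r$ to infinity. Any two outgoing rays are joined by ingoing segments at arbitrarily large radius, so $\chi$ has the same limit on all of them. We shift $\chi$, and the argument of $V$, so that this limit is zero. Then
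\[
\chi=O(r^{-n/2})\,,\qquad\omega=O(r^{-n})\,.
\]

Set $\nu=\int_r^\infty\omega\,dr'/r'$, integrated along $L_+$. This function is continuous and $O(r^{-n})$. By (\ref{comm}), $\kappa=e^\nu|\pa_-r|$ depends on $x^-$ only. The Bondi time $u$ is defined by $du=2\kappa\,dx^-$. In the coordinates $(u,r)$ we have
\begin{equation}
g=-\frac{e^{-\nu}}{F}\,du\left(e^{-\nu}du+2\,dr\right),\qquad L_+=\pa_r\,,\qquad L_-=\pa_r-2e^\nu\pa_u\,.
\label{bondi}
\end{equation}
Unless stated otherwise we put $u=0$ at the corner. Then $D$ is the set $r\ge r_0$, $u_-(r)\le u\le0$, where $du_-/dr=-2e^\nu$. In particular $u=O(r)$ in $D$, and $u_-(r)/r\to-2$.

The solution is \emph{static} if $\chi$, $m$ and $\nu$ do not depend on $u$. As in Ref.~\cite{cav}, all fields then depend on a single coordinate.

\section{Non-Radiating Black $p$-Branes}

We first construct a family of non-radiating solutions and then prove that it is the general one. Two exponents will recur:
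\[
\tau=\lfloor n/2\rfloor+1\,,\qquad\sigma=n+\tfrac12\,.
\]
They satisfy $n/2<\tau\le n$ and $\sigma>q/2$.

\subsection{Branes with Polynomial Scalar Charge}

The flat wave operator $\Box_0=\pa_r^2+\frac qr\pa_r-2\pa_u\pa_r-\frac qr\pa_u$ acts on monomials by
\begin{equation}
r^2\Box_0\left(u^jr^{-k}\right)=k(k-n)\,u^jr^{-k}+j(2k-q)\,u^{j-1}r^{1-k}\,.
\label{mono}
\end{equation}
Let $C(u)=\sum_jc_ju^j$ be a polynomial with values in $\R^\ell$ and degree at most $n/2$. By (\ref{mono}),
\begin{equation}
\chi_C=\sum_{i=0}^{\deg C}b_i\,C^{(i)}(u)\,r^{i-n}\,,\qquad b_0=1\,,\quad b_{i+1}=\frac{n-1-2i}{(i+1)(n-1-i)}\,b_i
\end{equation}
solves $\Box_0\chi_C=0$. These are the polynomial free waves of Refs.~\cite{klls,cdkm}, written in retarded time. The coefficient $C(u)$ of $r^{-n}$ is the scalar charge. We set
\[
W^C_+=r^{q/2}\pa_r\chi_C\,,\qquad W^C_-=r^{q/2}(\pa_r-2\pa_u)\chi_C\,.
\]
The contribution of $c_j$ to $W^C$ is homogeneous in $(u,r)$ of degree $j-q/2$.

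\begin{theorem}\label{exist}
Let $M\in\R$ and $\deg C<n/2$. For $R$ large enough, the field equations have a solution $\Sol(M,C)$ of the form (\ref{bondi}) in the sector $r>R$, $|u|<4r$. The fields $\chi$, $m$, $\nu$ are absolutely convergent series in the monomials $u^jr^{-k}$, $0\le j\le k$, and
\[
\chi=\chi_C+O(r^{-n-\tau})\,,\qquad m=M+O(r^{-1})\,,\qquad\nu=O(r^{-n})\,.
\]
The sector contains a non-radiating far region. The solution is static if and only if $C$ is constant.
\end{theorem}

\begin{proof}
Let $If=\int_r^\infty f\,dr'/r'$ at fixed $u$. In the coordinates (\ref{bondi}), Eq.~(\ref{comm}), the upper equation (\ref{mass}) and both equations (\ref{wave}) hold if
\begin{align}
\nu&=I\omega\,,\label{f1}\\
m&=M-I\left[Fr^n|r\pa_r\chi|^2+Vr^{-n}\right],\label{f2}\\
r^2\Box_0\chi&=-\omega\,r\pa_r\chi+(e^\nu-1)\left(2r^2\pa_u\pa_r\chi+q\,r\pa_u\chi\right)+\frac{V'}{2F}\,r^{-2n}\,.\label{f3}
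\end{align}
Rescaling $(u,r)$ by $\epsilon=1/R$ replaces $M$, $c_j$, $V$ by $\epsilon^nM$, $\epsilon^{n-j}c_j$, $\epsilon^{2n}V$. It is therefore enough to solve the rescaled problem on $r>1$ for small $\epsilon$.

Call $k-j$ the weight of $u^jr^{-k}$. For $w\ge0$, let $\A_w$ be the space of series $f=\sum f_{jk}u^jr^{-k}$ whose terms have weight at least $w$ and for which
\[
\|f\|=\sum4^j|f_{jk}|<\infty\,.
\]
Such a series obeys $|f|\le\|f\|r^{-w}$ in the sector. The space $\A_0$ is a Banach algebra, and weights add under multiplication. On $\A_1$ the operator $I$ divides $f_{jk}$ by $k$, so it has norm at most one. Let $\B$ consist of the elements of $\A_{n+\tau}$ with
\[
\|f\|_\B=\sum k^24^j|f_{jk}|<\infty\,.
\]
Since $j\le k$, the operators $r\pa_r$, $r\pa_u$ and $r^2\pa_u\pa_r$ are bounded from $\B$ to $\A_{n+\tau}$.

We claim that $r^2\Box_0:\B\to\A_{n+\tau}$ is an isomorphism. Write it as $\Lambda+\Gamma$, according to the two terms of (\ref{mono}). The monomials in $\B$ have $k\ge j+n+1$, and hence
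\[
k^2/q\le k(k-n)\le k^2\,,\qquad 0\le j(2k-q)\le2k(k-n)\,.
\]
The first pair of inequalities shows that $\Lambda$ is an isomorphism. The operator $\Gamma$ preserves the weight and lowers $j$ by one, so the second pair gives $\|\Gamma\Lambda^{-1}\|\le2/4$. The claim follows from the Neumann series.

Put $\chi=\chi_C+\eta$ and take $(\eta,m)\in\B^\ell\times\A_0$ as unknowns, with $\nu$ given by (\ref{f1}). Then $\chi$ has weight at least $\tau$, while $\omega$ and $\nu$ have weight at least $n$. The bracket in (\ref{f2}) lies in $\A_1$ because $2\tau-n\ge1$. The right side of (\ref{f3}) has weight at least $n+\tau$ because $\tau\le n$.

After inverting $r^2\Box_0$, Eqs.~(\ref{f2}) and (\ref{f3}) thus take the form $(\eta,m)=\Phi(\eta,m,\epsilon)$, with $\Phi$ analytic near the origin. At $\epsilon=0$ the map $\Phi$ is at least quadratic in $(\eta,m)$. For small $\epsilon$ it is therefore a contraction of a small ball, and iteration from zero converges to a solution. This solution is analytic in the open sector.

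It remains to check the lower equation (\ref{mass}). Let $E=L_-m-F|W_-|^2-Vr^{-q}$. The definitions and the upper equation (\ref{mass}) give
\begin{equation}
L_+F=F\Big(\frac\omega r-\frac{|W_+|^2}{r^n}\Big),\qquad
L_-F=F\Big(\frac\omega r-\frac{|W_-|^2}{r^n}\Big)-\frac{E}{r^n}\,.
\label{LF}
\end{equation}
Applying (\ref{comm}) to $m$, and using (\ref{wave}) and (\ref{LF}), we obtain
\[
L_+E=-\Big(\frac\omega r+\frac{|W_+|^2}{r^n}\Big)E\,.
\]
The coefficient is integrable in $r$, and $E\to0$ as $r\to\infty$ at fixed $u$. Hence $E=0$.

Choose a corner on $u=0$ so far out that $e^\nu\le3/2$ at all larger radii. The ingoing ray through it stays in $|u|\le3r$ when followed to the past, so the sector contains a far region. This region is non-radiating because $m\to M$. If $C$ is constant, the iteration never produces a dependence on $u$. If it is not, then $\pa_u\chi\not\equiv0$, since the terms of $\chi$ with weight at most $n$ are those of $\chi_C$.
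\end{proof}

The weights found in the proof also show that $\Sol(M,C)$ satisfies
\begin{equation}
W=W^C+O(r^{-\sigma})\,,\qquad W=O(r^{-1/2})\,,\qquad\pa_uW_+=O(r^{-3/2})\,.
\label{series}
\end{equation}

For $V=0$ and constant $C$ the solution has the known closed form
\[
\chi=Cz\,,\qquad g_{uu}=-e^{-Mz}\,,\qquad r^{-n}=e^{-Mz/2}\,\frac{\sinh\lambda z}{\lambda}\,,\qquad\lambda^2=\frac{M^2}{4}+n|C|^2\,.
\]
For $\ell=1$ this is the static family of Ref.~\cite{cav}, with $(M,C)$ in place of the constants $(K,\delta)$ used there.

The first time-dependent solutions occur for $q=4$, for instance for the 4-brane in ten dimensions. With $V=0$, $C=cu$ and $t=u+r$, the first terms are
\[
\chi=c\left(\frac{t}{r^3}+\frac{Mu}{2r^6}\right)+O(r^{-6})\,,\qquad m=M-|c|^2\,\frac{3t^2+r^2}{r^3}+O(r^{-4})\,.
\]
Energy flows across each large sphere, but none of it reaches null infinity.

\subsection{General Non-Radiating Solution}

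We now turn to the converse, which is our main result.

\begin{theorem}\label{general}
Let $D$ be a non-radiating far region with Bondi mass $M$. There is a unique polynomial $C$ of degree less than $n/2$ such that the solution in $D$ coincides with $\Sol(M,C)$ for all sufficiently large $r$. The solution is static throughout $D$ if and only if $C$ is constant.
\end{theorem}

For a given limit of $\chi$, the general non-radiating solution thus has $1+\ell\lfloor q/2\rfloor$ parameters. The only coordinate freedom left is the origin of Bondi time, which translates the argument of $C$.

The proof has three steps. We bound all derivatives of the fields, extract the polynomial, and compare the solution with the series. In the two lemmas below the implied constants depend only on $q$, $V$, $r_0$, an upper bound for $|m|$, a lower bound for $F$, and the number of derivatives taken. This uniformity will be used in Sec.~3.3. We write $f=O_\infty(r^{-a})$ if $\pa_u^i\pa_r^jf=O(r^{-a-i-j})$ in $D$ for all $i,j\ge0$.

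\begin{lemma}\label{symbol}
In $D$ we have $r^{1/2}W\to0$ uniformly as $r\to\infty$. Moreover
\[
W=O_\infty(r^{-1/2})\,,\quad\chi=O_\infty(r^{-n/2})\,,\quad m=O_\infty(1)\,,\quad\omega,\nu=O_\infty(r^{-n})\,.
\]
\end{lemma}

\begin{proof}
By (\ref{wave}), $L_+(e^{-\nu}W_-)=-\frac q{2r}e^{-\nu}W_++O(r^{-3})$. From (\ref{flux}) and the Cauchy--Schwarz inequality we get
\[
e^{-\nu}W_-=G(x^-)+O\left(r^{-1/2}(M-m)^{1/2}+r^{-2}\right).
\]
The limit $G$ is attained uniformly on compact intervals of $x^-$, so it is continuous. Integrate the lower equation (\ref{mass}) over such an interval and let $x^+\to a^+$. The result is the mass loss formula
\[
M_+(x_1^-)-M_+(x_2^-)=\int_{x_1^-}^{x_2^-}\kappa\,|G|^2\,dx^-\,.
\]
Hence $G=0$. The time-reversed argument applies to $W_+$. Since $m\to M$ uniformly, we conclude that $W=O(r^{-1/2})$ and that $r^{1/2}W\to0$.

We next estimate derivatives along the null frame. Write $f=O_k(r^{-a})$ if $Zf=O(r^{-a-i})$ for every product $Z$ of $i\le k$ factors $L_\pm$. Suppose that $W=O_k(r^{-1/2})$. The definition of $W$ and Eq.~(\ref{mass}) then give
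\[
\chi=O_{k+1}(r^{-n/2})\,,\qquad m=O_{k+1}(1)\,,\qquad\omega=O_{k+1}(r^{-n})\,,
\]
and (\ref{wave}) gives $L_\mp W_\pm=O_k(r^{-3/2})$.

Let $Z$ have $k+1$ factors, one of which is $L_\mp$. In $ZW_\pm$ we can move that factor to the right by (\ref{comm}), at a cost $O(r^{-3/2-k-n})$. Thus $ZW_\pm=O(r^{-3/2-k})$. Only $L_-^{k+1}W_-$ and $L_+^{k+1}W_+$ are not yet controlled.

Let $f=L_-^{k+1}W_-$. Apply $L_-^{k+1}$ to the equation for $L_+W_-$ and commute $L_+$ to the left. The equation itself and each of the $k+1$ commutators contribute one term $-\omega f/r$. All other terms have already been estimated, so
\[
L_+f=-(k+2)\frac\omega r\,f+O(r^{-5/2-k})\,.
\]
It follows that $e^{-(k+2)\nu}f=G_k(x^-)+O(r^{-3/2-k})$, with $G_k$ continuous. Integrate the identity $\pa_-(L_-^kW_-)=(\pa_-r)f$ over an interval of $x^-$ and let $x^+\to a^+$. Since $L_-^kW_-\to0$, the integral of $\kappa G_k$ over every interval vanishes. Thus $G_k=0$ and $f=O(r^{-3/2-k})$. Time reversal gives the same bound for $L_+^{k+1}W_+$, which closes the induction.

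Finally we pass to the coordinates $(u,r)$, in which $\pa_r=L_+$ and $\pa_u=\frac12e^{-\nu}(L_+-L_-)$. Suppose that $\nu$ is $C^k$ in $(u,r)$ with the stated bounds, as it is for $k=0$. The frame estimates then show that $W$, $\chi$, $m$ and $\omega$ are $C^{k+1}$ with the stated bounds. Differentiating $\nu=I\omega$ under the integral gives the same for $\nu$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{poly}
There is a unique polynomial $C$ of degree less than $n/2$ such that $W=W^C+O(r^{-\sigma})$ in $D$. Its coefficients are $O(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{symbol}, the equations (\ref{wave}) can be written
\begin{equation}
\begin{aligned}
\pa_rW_-+\frac q{2r}W_+&=O_\infty(r^{-\sigma-1})\,,\\
(\pa_r-2\pa_u)W_++\frac q{2r}W_-&=O_\infty(r^{-\sigma-1})\,.
\end{aligned}
\label{flat}
\end{equation}
The second equation also holds with $L_-$ in place of $\pa_r-2\pa_u$. If $\deg C\le n/2$, then $W^C$ solves (\ref{flat}) with vanishing right sides, and $W^C=O_\infty(r^{-1/2})$. We show, by descending induction from $j=\tau$ to $j=0$, that for some such $C$
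\begin{equation}
\pa_u^j(W-W^C)=O(r^{-\sigma-j})\,.
\label{claim}
\end{equation}

For $j=\tau$ take $C=0$, and let $h(r)=\max_u|\pa_u^\tau W|$. By Lemma \ref{symbol}, $h=O(r^{-\tau-1/2})$. Differentiate (\ref{flat}) $\tau$ times in $u$ and integrate from infinity along $L_\pm$. This gives
\[
h\le\frac q2\,Ih+O(r^{-\sigma-\tau})\,.
\]
The operator $\frac q2I$ preserves inequalities and multiplies $r^{-a}$ by $q/(2a)$. This factor is less than one both for $a=\tau+\frac12$ and for $a=\sigma+\tau$. Iterating the inequality therefore gives $h=O(r^{-\sigma-\tau})$.

Suppose that (\ref{claim}) holds with $j+1$ in place of $j$, where $j\le n/2$. Let $y_\pm(r)$ be the value of $\pa_u^j(W_\pm-W^C_\pm)$ on the ray $u=0$. By (\ref{flat}) and the induction hypothesis,
\[
\frac{dy_\pm}{dr}+\frac q{2r}\,y_\mp=O(r^{-\sigma-j-1})\,.
\]
The function $r^{-q/2}(y_+-y_-)$ tends to zero and has derivative $O(r^{-q/2-\sigma-j-1})$. The function $r^{q/2}(y_++y_-)$ is $O(1)$ at $r_0$ and has derivative $O(r^{q/2-\sigma-j-1})$, which is integrable because $\sigma>q/2$. Hence there is a constant $c_j=O(1)$ such that
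\[
y_\pm=-n\,j!\,c_j\,r^{-q/2}+O(r^{-\sigma-j})\,.
\]
Adding $c_ju^j$ to $C$ removes the first term and leaves $\pa_u^{j+1}W^C$ unchanged. Then (\ref{claim}) holds on $u=0$. Integrating the induction hypothesis in $u$, over a range of length $O(r)$, extends it to $D$.

For $j=0$ we obtain $W=W^C+O(r^{-\sigma})$. Now let $r\to\infty$ with $u/r$ fixed in $(-2,0)$, which is possible inside $D$. If $C\ne0$ has degree $j$, then $r^{q/2-j}W^C_+$ tends to a polynomial in $u/r$ with leading coefficient $-nc_j\ne0$. For $j=n/2$ this contradicts $r^{1/2}W\to0$, so $\deg C<n/2$. The same limit shows that $W^C=O(r^{-\sigma})$ only if $C=0$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $C$ from Lemma \ref{poly}. For large $R$ the set $D_R=D\cap\{r\ge R\}$ lies in $|u|\le3r$, and hence in the domain of $\Sol(M,C)$. Let $\Delta$ denote the difference between the given solution and $\Sol(M,C)$ at equal $(u,r)$. By Lemma \ref{poly} and (\ref{series}),
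\[
H=\sup_{D_R}r^\sigma|\Delta W|<\infty\,.
\]

In the following estimates the constants do not depend on $R$. Integrating $\pa_r\Delta\chi=r^{-q/2}\Delta W_+$ from infinity gives $\Delta\chi=O(Hr^{-3n/2})$. The upper equation (\ref{mass}) gives
\[
\pa_r\Delta m=-r^{-n}|W_+|^2\Delta m+O(Hr^{-n-1})\,.
\]
The two solutions have the same $M$, so $\Delta m=O(Hr^{-n})$. Consequently $\Delta\omega$ and $\Delta\nu$ are $O(Hr^{-2n})$.

Now subtract the equations (\ref{wave}) for the two solutions, using the operators $L_\pm$ of the given one. The two operators $L_-$ differ by $-2\Delta(e^\nu)\pa_u$. This difference acts only on the field $W_+$ of the series, where (\ref{series}) bounds it by $O(Hr^{-2n-3/2})$. We obtain
\[
L_\mp\Delta W_\pm=-\frac q{2r}\Delta W_\mp+O(Hr^{-\sigma-n-1})\,.
\]
The rays from a point of $D_R$ to infinity stay in $D_R$. Integration along them gives
\[
H\le\Big(\frac q{2\sigma}+O(R^{-n})\Big)H\,.
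\]
Since $q<2\sigma$, we have $H=0$ for large $R$, and the two solutions coincide in $D_R$. Uniqueness of $C$ follows from (\ref{series}) and Lemma \ref{poly}.

If $D$ is static, then $C$ is constant by Theorem \ref{exist}. Conversely, let $C$ be constant. The $u$-derivatives of $\chi$, $W_\pm$, $m$ and $\nu$ then vanish for $r\ge R$. Differentiate in $u$ the equations (\ref{wave}), the upper equation (\ref{mass}), and the relations $\pa_r\chi=r^{-q/2}W_+$ and $\pa_r\nu=-\omega/r$. This gives a homogeneous linear system of transport equations along $L_\pm$ for the $u$-derivatives. Its coefficients are bounded on the compact set $D\cap\{r\le R\}$. Gronwall's inequality in $r$ shows that the derivatives vanish there as well.
\end{proof}

\subsection{Birkhoff Theorem}

Part (i) of the next theorem concerns a neighbourhood of spatial infinity. Parts (ii) and (iii) concern a brane that does not radiate for an infinite time.

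\begin{theorem}\label{birkhoff}
(i) For $q=2$ and $q=3$ every non-radiating far region is static. For every $q\ge4$ there are non-radiating far regions that are not static.

(ii) Let $q\ge2$, and let $X$ be a union of non-radiating far regions, any two of which have a far region in common. Suppose that $X$ contains a curve of constant $r$ on which $m$ is bounded below and the Bondi time is unbounded. Then the solution is static in $X$.

(iii) Suppose in addition that $V=0$, and that $X$ reaches a horizon ($\inf_XF=0$) or a regular centre ($F\to1$ as $r\to0$). Then $\chi=0$ and $m=M$. The spacetime is the Schwarzschild--Tangherlini solution times a flat brane, and it is flat in the case of a regular centre.
\end{theorem}

\begin{proof}
A non-constant polynomial of degree less than $n/2$ exists if and only if $q\ge4$. Thus (i) follows from Theorems \ref{exist} and \ref{general}.

In (ii) the far regions share $M$ and the limit of $\chi$, and we match their Bondi times on the overlaps. The map $C\mapsto W^C$ commutes with translations of $u$. By the uniqueness in Lemma \ref{poly}, the regions therefore share one polynomial $C$.

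Take points on the curve with times $u_i$ such that $|u_i|\to\infty$. Each is the corner of a non-radiating far region. By monotonicity, $|m|\le m_*$ in all these regions for a single constant $m_*$. Move the corners along their outgoing rays to a common radius $r_0$ with $r_0^n\ge2m_*$. In the resulting far regions $F\ge1/2$, so the constants of Lemma \ref{poly} do not depend on $i$. With the origin of time at the $i$-th corner, the constant coefficient of the polynomial is $C(u_i)$. Hence $C(u_i)$ is bounded, and $C$ is constant. Theorem \ref{general} now gives (ii).

In (iii) the fields solve ordinary differential equations in $r$ and agree at large $r$, so they are the same functions of $r$ in all the far regions. Equation (\ref{wave}) integrates to $\pa_r\chi=-nCe^\nu r^{-q}$. By (\ref{LF}) the function $Fe^\nu$ is non-increasing. It tends to one at infinity, so $Fe^\nu\ge1$. Then (\ref{mass}) gives $\pa_rm\ge n^2|C|^2/(Fr^q)$, and hence
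\[
\pa_rF\le\frac nr\left(1-\frac{n|C|^2}{Fr^{2n}}\right).
\]
Suppose that $C\neq0$. Then $F$ increases inwards wherever $F<n|C|^2r^{-2n}$. Since $F\to1$ at infinity, $F$ is bounded away from zero. Integrating the same inequality shows that $F$ cannot remain bounded as $r\to0$. Both cases in (iii) are thus excluded. Therefore $C=0$, $\chi=0$ and $m=M$. A regular centre requires $M=0$.
\end{proof}

No condition on the energy flux through the horizon enters this theorem.

The time-dependent far regions of part (i) do occur outside regular black branes. Let $V=0$ and $M>0$, and consider $\Sol(M,C)$ on the spacelike curve $du/dr=-e^\nu$ that starts at $u=0$, $r=R$. Choose $R$ so large that $0<m\le M<R^n$ on the curve. On such a slice, orthogonal to the lines of constant $r$, the functions $W_\pm$ are free Cauchy data. They determine $m$ and $\chi$ through
\[
\frac{dm}{dr}=\frac F2\left(|W_+|^2+|W_-|^2\right),\qquad\frac{d\chi}{dr}=\frac{W_++W_-}{2r^{q/2}}\,.
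\]
Multiply $W_\pm$ by a smooth function with values in $[0,1]$ that vanishes for $r\le R$ and equals one for $r\ge2R$, and integrate inwards from $2R$. The new mass lies between the old one and $M$. For $r\le R$ the data are then those of a Schwarzschild--Tangherlini brane of positive mass, and we continue them through its bifurcation surface. These data are smooth and complete. By uniqueness in the Cauchy problem, their development contains a far region of $\Sol(M,C)$.

\section{Conclusions}

The general solution of the reduced brane theory (\ref{action}) can be found near infinity without assuming staticity, provided that the Bondi masses are constant. The scalar charge, which is a constant of motion in the static sector, becomes a polynomial in time of degree less than $(q-1)/2$. Together with the mass it determines the fields through a convergent series.

This settles the Birkhoff question of Ref.~\cite{cav} for non-radiating branes. For $p\ge N-5$, which includes the ten-dimensional 5-brane discussed there, the static family is complete near spatial infinity. For smaller $p$ it is not. It becomes complete in every dimension if radiation is absent for an infinite time and the quasi-local mass is bounded below.

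Two problems remain. For non-constant $C$ we have described the solution only at large radius, and its maximal extension is unknown. We have also kept spherical symmetry and translation invariance along the brane. It would be interesting to know whether, without spherical symmetry, the non-radiating solutions are classified by multipole moments that are polynomial in time.

\end{document}
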